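\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{On clean Lagrangian intersections in $T^*\mathbb{R}^3$\\ via generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $K_0$ be a knot in $\R^3$, and suppose that a compactly supported Hamiltonian diffeomorphism moves its conormal bundle so that it meets the zero section cleanly in a knot $K$. Okamoto related the augmentation varieties of the two knots by Symplectic Field Theory, and Asano and Okamoto sharpened the relation to $V_K\subset V_{K_0}$ by microlocal sheaf theory. We give a short proof of this inclusion by finite-dimensional Morse theory. The key step is to find a generating function for a double of the Lagrangian surgery along $K$. The monodromy of the homology of its sublevel sets is a homomorphism of knot groups that preserves the meridian and the longitude.
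\end{abstract}

\section{Introduction}

\textbf{Background and motivation.}
The conormal bundle $L_{K_0}\subset T^*\R^3$ of a knot $K_0$ meets the zero section cleanly along $K_0$. Throughout the paper we consider the following situation.
\begin{itemize}
\item[$(*)$] $\varphi$ is the time-one map of a compactly supported Hamiltonian on $T^*\R^3$, and $L=\varphi(L_{K_0})$ meets the zero section cleanly along a knot $K$.
\end{itemize}
Floer homology detects the homology of a clean intersection \cite{Po}. Okamoto \cite{O1} asked about its embedding.

\begin{question}
In the situation $(*)$, is $K$ always isotopic to $K_0$?
\end{question}

\noindent
The main theorem of \cite{O1} is a constraint on the pair $(K_0,K)$. Our purpose is to give a simpler proof of it.

\medskip
\noindent
\textbf{Notation.}
Both knots are oriented arbitrarily. We put $G_0=\pi_1(\R^3\setminus K_0)$ and $G=\pi_1(\R^3\setminus K)$, and write $(m_0,l_0)$ and $(m,l)$ for the meridians and the Seifert longitudes. Homology has integer coefficients unless stated otherwise.

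\medskip
\noindent
\textbf{Main results.}
The augmentation variety $V_K\subset(\C^*)^2$ consists of the values taken on $(\lambda,\mu)$ by the $\C$-valued augmentations of the knot DGA of $K$. As in \cite{O1}, we follow the conventions of \cite{N2} with $U=1$.

\begin{thm}[Theorem \ref{thm-aug}]\label{intro-aug}
Assume $(*)$. There are integers $a,b$, with $a$ odd, such that
\[
\{(x',y')\in(\C^*)^2 \mid (x')^a=xy^{-b}\text{ and } y'=y^a \text{ for some }(x,y)\in V_K\}\subset V_{K_0}.
\]
In fact one can take $a=1$ and $b=0$, that is, $V_K\subset V_{K_0}$.
\end{thm}

The first assertion is \cite[Theorem 1.1]{O1}, and the second is due to Asano and Okamoto \cite{AO}. By Ng's description of $V_K$ in terms of $(G,m,l)$, both follow in a few lines from the next result, which is also proved in \cite{AO}.

\begin{thm}[Theorem \ref{thm-group}]\label{intro-group}
Assume $(*)$. There are a homomorphism $\rho\colon G_0\to G$ and a sign $\delta=\pm1$ such that $\rho(m_0)=m^\delta$ and $\rho(l_0)=l^\delta$.
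\end{thm}

Here is the idea of the proof. Surgery of $L$ and the zero section along $K$ gives an exact Lagrangian $M$. It retracts onto the exterior of $K$, and its boundary lies over a torus around $K_0$. Two nearby Legendrian lifts of $M$, joined along a cusp edge, have an explicit generating function. Since $M$ is embedded, we can raise one copy far above the other, and the generating function survives by Chekanov's theorem. A level between the two copies then meets the front only along a torus around $K_0$. Outside this torus, the homology of the sublevel sets with coefficients in $\F[G]$ is a local system of rank one, and $\rho$ is its monodromy. The exact sequence for crossing the torus computes $\rho(m_0)$ and $\rho(l_0)$.

\medskip
\noindent
\textbf{Relation to preceding results.}
The question is related to Smith's question on the persistence of unknottedness, for which see \cite{GP,AL}. The proof of Theorem \ref{intro-aug} in \cite{O1} uses Floer cohomology and its product, cobordism maps of Chekanov--Eliashberg DGAs with coherent orientations, and the computation of knot contact homology in \cite{EENS}. The proof of Theorem \ref{intro-group} in \cite{AO} uses Li's cobordism functor between categories of microlocal sheaves \cite{Li}, Gabai's theorem on surgery in solid tori, and JSJ decompositions. That paper also contains further results that we do not reprove.

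Our proof uses no holomorphic curves and no microlocal sheaf theory. Beyond textbook material it rests on four classical results, stated below as Theorems \ref{thm-chek}, \ref{thm-poz}, \ref{thm-units} and \ref{thm-ng}. No result of \cite{O1} or \cite{AO} is used.

Several of the ideas are borrowed. The surgery of a conormal bundle with the zero section appears in \cite{AENV}. The manifold $M$ appears in \cite{AO}, though it is not used there as a Lagrangian. Orderability of $3$-manifold groups is used in \cite{Sh,AO} to obtain group homomorphisms, and Theorem \ref{thm-units} plays the same role here. Lemma \ref{lem-local} is a form of a theorem of Giroux and Latour \cite{Gi,La}. Doubling and then separating the two copies is Guillermou's method \cite{Gu}, adapted to generating functions in \cite{ACGK}. The way we apply Chekanov's theorem with a compact fiber follows \cite{Pu}. What we add is the treatment of the boundary of $M$, which lets these tools produce $\rho$ together with its peripheral values.

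\medskip
\noindent
\textbf{Organization of paper.}
Section \ref{sec-clean} constructs $M$. Section \ref{sec-gf} constructs its double and the generating function. Section \ref{sec-knot} proves Theorems \ref{intro-group} and \ref{intro-aug}.

\section{Clean intersection and Lagrangian surgery}\label{sec-clean}

\subsection{Preliminaries}

Two submanifolds meet \emph{cleanly} if their intersection is a submanifold whose tangent spaces are the intersections of their tangent spaces.

For a manifold $N$, we equip $J^1N=T^*N\times\R$ with the contact form $dz-p\,dq$ and call $z$ the \emph{height}. For a function $F(q,e)$ on $N\times P$, put $F_q=F(q,\cdot)$ and
\[
\Sigma_F=\{\partial_eF=0\},\qquad i_F\colon\Sigma_F\to J^1N,\quad (q,e)\mapsto(q,\partial_qF,F).
\]
We say that $F$ \emph{generates} a Legendrian $\Lambda$ if $\partial_eF$ vanishes transversally and $i_F$ is a diffeomorphism onto $\Lambda$.

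Where $\partial_eF$ vanishes transversally, the nondegenerate critical points of the functions $F_q$ are exactly the points at which $\Sigma_F\to N$ is a local diffeomorphism. If $N$ is oriented, the isomorphism $T\Sigma_F\oplus T^*P\cong TN\oplus TP$ orients $\Sigma_F$. Since the determinant of a nondegenerate Hessian has sign $(-1)^{\mathrm{index}}$,
\begin{equation}\label{eq-degree}
\text{the local degree of $\Sigma_F\to N$ at a nondegenerate critical point is $(-1)^{\mathrm{index}}$.}
\end{equation}
A function on $N\times\R^k$ is \emph{quadratic at infinity} if, outside a compact set, it equals a nondegenerate quadratic form on $\R^k$.

\begin{thm}[Chekanov \cite{Che}; see also \cite{Cha,Th}]\label{thm-chek}
Let $N$ be a closed manifold. Every Legendrian in $J^1N$ that is Legendrian isotopic to the zero section is generated by a function on some $N\times\R^k$ that is quadratic at infinity.
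\end{thm}

\begin{thm}[{Po\'zniak \cite[Proposition 3.4.1]{Po}}]\label{thm-poz}
Suppose that a Lagrangian $L\subset T^*N$ meets the zero section cleanly along a compact submanifold $K$. Then there is a symplectomorphism $\Psi$ between two neighborhoods of $K$ in $T^*N$ that is the identity on the zero section and takes the conormal bundle $L_K$ to $L$.
\end{thm}

Now assume $(*)$, and let $r(q)$ be the distance from $q$ to $K_0$. After a rescaling $(q,p)\mapsto(\kappa q,\kappa^{-1}p)$, the set $\{r\le5\}$ is a tubular neighborhood of $K_0$. Choose $C>0$ and an open ball $D\supset\{r\le 5\}$ such that the Hamiltonian is supported in $\{q\in D,\ |p|<C\}$. Then $K\subset D$.

To have a closed base, we regard $D$ as a subset of a large flat torus $B=\R^3/n\Z^3$, and work from now on in $T^*B=B\times\R^3$. We identify $B$ with the zero section and fix a point $q_\infty\in B\setminus\overline D$. By van Kampen's theorem,
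\begin{equation}\label{eq-vk}
\pi_1(B\setminus K_0)=G_0*\Z^3,\qquad \pi_1(B\setminus K)=G*\Z^3 .
\end{equation}

\subsection{Homology class of the clean intersection}

\begin{lem}\label{lem-gen}
The class of $K$ generates $H_1(L)\cong\Z$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm-chek} to a Legendrian lift of $\varphi^{-1}(B)$, and let $f$ be the restriction of the resulting function to $K_0\times\R^k$. The critical points of $f$ correspond to the points of $\varphi^{-1}(B)\cap L_{K_0}=\varphi^{-1}(K)$. The kernel of the Hessian corresponds to the intersection of the tangent spaces of these two Lagrangians. By cleanness, $f$ is a Morse--Bott function with a single critical circle. The degree $d$ of this circle over $K_0$ is the class of $K$ in $H_1(L)$.

If $d\ne\pm1$, choose a divisor $j\ge2$ of $d$, and pull $f$ back to a function $\tilde f$ on the connected $j$-fold cover of $K_0\times\R^k$. It has $j$ critical circles, all on one level. Hence $H_*(\{\tilde f\le t\},\{\tilde f\le -t\};\F)$ has dimension $2j$ for large $t$. But these two sublevel sets are those of a nondegenerate quadratic form on $S^1\times\R^k$, so the dimension is $2$. This is a contradiction.
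\end{proof}

\subsection{Lagrangian submanifold arising from the surgery}

Let $A=\{1\le r\le4\}\subset B$.

\begin{prop}\label{prop-M}
There is a compact, connected, orientable, embedded Lagrangian $M\subset T^*B$ with torus boundary that has the following properties.
\begin{enumerate}
\item[\textup{(a)}] $M=X\cup_T Y$, where $X\subset B$ is the complement of a thin open tubular neighborhood of $K$, $T=\partial X$, and $\partial Y=T\sqcup\partial M$. Over $B\setminus D$, the manifold $M$ is the zero section.
\item[\textup{(b)}] A collar $E\subset Y$ of $\partial M$ is the graph of $-(C+2)\nabla r$ over $A$, with $\partial M$ lying over $\{r=4\}$. All other points of $M$ over $A$ satisfy $|p|\le C$.
\item[\textup{(c)}] $H_*(M,X)=0$, and there is a retraction $\varrho\colon M\to X$ with $\varrho(Y)=T$.
\item[\textup{(d)}] Orient $M$ so that $X$ carries the orientation of $B$. Then $\varrho\colon\partial M\to\partial X$ has degree one. If we use the projection to $B$ to regard $(m_0,l_0)$ as a basis of $\pi_1(E)=\pi_1(\partial M)$, the induced isomorphism $\iota\colon\pi_1(\partial M)\to\pi_1(T)$ sends $m_0$ to $m^{\delta}$ for a sign $\delta=\pm1$.
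\end{enumerate}
\end{prop}

\begin{proof}
For a knot $J$ and a curve $\Gamma$ in the $(\sigma,\tau)$-plane, put
\[
J(\Gamma)=\{(k+\sigma\nu,\ \tau\nu)\mid k\in J,\ \nu\perp T_kJ,\ |\nu|=1,\ (\sigma,\tau)\in\Gamma\}.
\]
The form $p\,dq$ pulls back to $\tau\,d\sigma$, which is closed because $\Gamma$ is a curve. Suppose that $\Gamma$ is an embedded arc in a closed quadrant, that it avoids the origin, and that $|\sigma|$ stays below the radius of a tubular neighborhood of $J$. Then $J(\Gamma)$ is an embedded Lagrangian diffeomorphic to $T^2\times\Gamma$. The positive $\sigma$-axis gives part of the zero section, and the positive $\tau$-axis gives $L_J\setminus J$.

We modify $B\cup L$ in two places.
\begin{itemize}
\item Let $\Gamma$ be a small arc that rounds off the corner formed by the two positive half-axes. With $\Psi$ as in Theorem \ref{thm-poz}, replace the corresponding neighborhood of $K$ in $B\cup L$ by $\Psi(K(\Gamma))$.
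\item Let $\Gamma_0$ start at $(0,C)$ along the $\tau$-axis, turn left inside $\{-1<\sigma\le0,\ \tau>C\}$, and end with the segment $\{-4\le\sigma\le-1,\ \tau=C+2\}$. Replace $L\cap\{|p|\ge C\}=L_{K_0}\cap\{|p|\ge C\}$ by $K_0(\Gamma_0)$.
\end{itemize}
The result $M$ is embedded and satisfies (a). On the last segment of $\Gamma_0$ we have $r=-\sigma$ and $\nabla r=-\nu$, which gives (b).

Up to collars, $Y$ is the solid torus $L\cap\{|p|\le C\}$ with a tubular neighborhood of $K$ removed. Thus $M$ consists of two orientable pieces glued along a connected surface, and is orientable. By excision and Lemma \ref{lem-gen},
\[
H_*(M,X)\cong H_*(Y,T)\cong H_*(L,K)=0 .
\]
Since $T$ is a $K(\Z^2,1)$, the inverse of the isomorphism $H_1(T)\to H_1(Y)$ is induced by a retraction $Y\to T$. Extending it by the identity of $X$ proves (c).

The cycle $\partial M-\partial X$ bounds $Y$, so $\varrho\colon\partial M\to\partial X$ has degree one. In particular $\iota$ is an isomorphism. The circles $m\subset T$ and $m_0\subset\partial M$ are both traced out by rotating $\nu$. Hence $m$ generates the kernel of $H_1(T)\to H_1(L)$, and $m_0$ vanishes in $H_1(L)$. The class $\iota(m_0)$ is primitive and is homologous to $m_0$ in $Y$, so it equals $m^{\pm1}$.
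\end{proof}

We write points of $M$ as $x=(q(x),p(x))$. The form $p\,dq$ vanishes on $X$, and $H_1(X)\to H_1(M)$ is onto. So there is a function $z\colon M\to\R$ with $dz=p\,dq|_M$. Adding a constant, we arrange that $z<-2$ on $M$.

\section{Generating functions for the surgery}\label{sec-gf}

\subsection{A local generating function}

\begin{lem}\label{lem-local}
For some $N$, there is a function $S(q,e)$, where $e=(x,\eta)\in M\times\R^N$, defined near
\[
\Sigma=\{(q(x),x,0)\mid x\in M\}\subset B\times M\times\R^N,
\]
such that $\partial_eS$ vanishes transversally along $\Sigma$, and $S=z(x)$ and $\partial_qS=p(x)$ on $\Sigma$.
\end{lem}

\begin{proof}
Identify each tangent space of $T^*B$ with $\C^3$ by $q+ip$. An orientable $3$-manifold is parallelizable, so $TM$ has an orthonormal frame. Multiplying it by $i$ gives a map $g\colon M\to U(3)$ with $g(x)\R^3=iT_xM$. The function $\det g$ is constant on $X$, hence null-homotopic by Proposition \ref{prop-M}(c). Since $SU(3)$ is $2$-connected and $M$ has the homotopy type of a $2$-complex, $g$ is null-homotopic. Therefore $g$ is a finite product of smooth maps $M\to U(3)$ that are as close to the identity matrix as we like.

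Say that a quadratic form $Q(\xi,\eta)$ on $\R^3\times\R^N$ \emph{represents} a subspace $\ell\subset\C^3$ if $(\xi,\eta)\mapsto(\xi,\partial_\xi Q)$ maps $\{\partial_\eta Q=0\}$ isomorphically onto $\ell$. The zero form, with $N=0$, represents $\R^3$. A symplectic matrix $h$ near the identity determines a quadratic form $\phi$, depending smoothly on $h$, by
\[
h(\xi,y)=(\xi',y')\iff \xi=\partial_y\phi(\xi',y)\ \text{ and }\ y'=\partial_{\xi'}\phi(\xi',y).
\]
If $Q$ represents $\ell$, then $Q(\xi,\eta)-\la\xi,y\ra+\phi(\xi',y)$, with auxiliary variables $(\xi,y,\eta)$, represents $h\ell$. Applying this to each factor of $g$, we obtain a smooth family of forms $Q_x$ that represent $iT_xM$.

For $q$ near $q(x)$, put $\xi=q-q(x)\in\R^3$ and
\[
S(q,x,\eta)=z(x)+\la p(x),\xi\ra+Q_x(\xi,\eta).
\]
For $v\in T_xM$, the identity $dz=p\,dq$ gives
\[
\partial_vS=\la dp(v),\xi\ra-\la\partial_\xi Q_x,dq(v)\ra+O(|\xi|^2+|\eta|^2),\qquad \partial_\eta S=\partial_\eta Q_x .
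\]
So $\partial_eS$ vanishes on $\Sigma=\{\xi=0,\ \eta=0\}$. Its linear part kills $(\xi,\eta)$ exactly when $\partial_\eta Q_x=0$ and $(\xi,\partial_\xi Q_x)$ is symplectically orthogonal to $T_xM$. In that case $(\xi,\partial_\xi Q_x)\in iT_xM\cap T_xM=0$, and hence $(\xi,\eta)=0$. The linear part is thus an injective map between spaces of dimension $3+N$, which proves transversality. The values of $S$ and $\partial_qS$ on $\Sigma$ are as stated.
\end{proof}

\subsection{The Legendrian double}\label{subsec-double}

Choose two nonincreasing smooth functions $b(r)$ and $c(r)$ such that
\begin{itemize}
\item $b=1$ for $r\le2$, and $b$ has a simple zero at $r=3$;
\item $c=1$ for $r\le\frac32$, and $c=0$ for $r\ge2$.
\end{itemize}
We regard $b$ and $c$ as functions on $E$ through the projection $E\to A$, and extend them to $M$ by the constant $1$. The symbols $\nabla b$ and $\nabla c$ mean $b'(r)\nabla r$ and $c'(r)\nabla r$ on $E$, and $0$ elsewhere on $M$.

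For $0<\eps<1$, let
\[
\widetilde M=\{(x,w)\in M\times\R\mid w^2=\eps b(x)\}.
\]
This closed manifold is the double of $\{b\ge0\}\subset M$. We call $\{w>0\}$ its \emph{lower sheet} and $\{w<0\}$ its \emph{upper sheet}. Let $c^+$ equal $c$ on the upper sheet and $0$ elsewhere. It is smooth because $c$ vanishes near $\{b=0\}$. For $s\ge0$, define $j_s\colon\widetilde M\to J^1B$ by
\begin{equation}\label{eq-js}
j_s(x,w)=\Bigl(q(x),\ \ p(x)-\eps w\nabla b+s\nabla c^+,\ \ z(x)-\tfrac23w^3+sc^+\Bigr).
\end{equation}
As $s$ grows, the upper sheet is raised, except near the cusp edge $\{w=0\}$.

\begin{lem}\label{lem-emb}
If $\eps$ is small, then $j_s$ is a Legendrian embedding for every $s\ge0$.
\end{lem}

\begin{proof}
The Legendrian condition follows from $dz=p\,dq$ and $2w\,dw=\eps\,db$. The map is an immersion. This is clear where $w\neq0$, and at $w=0$ the $w$-derivative of the momentum is $-\eps\nabla b\ne0$.

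Take $\eps$ so small that $\eps|b'|\le1$ on $[1,4]$. Since $|w|<1$ and $c'\le0$, Proposition \ref{prop-M}(b) shows that
\begin{equation}\label{eq-steep}
\text{for $x\in E$, the momentum of $j_s(x,w)$ is $-\gamma\nabla r$ with $\gamma\ge C+1$.}
\end{equation}
For $x\notin E$ the momentum is $p(x)$, which has norm at most $C$ if $q(x)\in A$.

Now suppose that $j_s(x,w)=j_s(x',w')$. By these two estimates, $x$ and $x'$ are both in $E$ or both outside $E$. In the first case $x=x'$ because $E$ is a graph. In the second case $x=x'$ because $M$ is embedded. Finally, the height of $j_s(x,w)$ is greater than $z(x)$ on the upper sheet and less than $z(x)$ on the lower sheet, so $w=w'$.
\end{proof}

Fix $s_1$ such that $z+s_1>2$ on $M$, and let $\Lambda=j_{s_1}(\widetilde M)$. The height on $\Lambda$ is less than $-1$ where $c^+=0$, and greater than $1$ where $c^+=1$. So heights in $[-1,1]$ occur only on the upper sheet over $E$. There the height is a function of $r$, strictly decreasing by \eqref{eq-steep}, and it vanishes at a single value $r_0\in(1,2)$. Put
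\[
N_0=\{r\le r_0\},\qquad X_0=\{r\ge r_0\},\qquad T_0=N_0\cap X_0 .
\]
These are a solid torus around $K_0$, the exterior of $K_0$ in $B$, and their common boundary. We have shown the following.
\begin{enumerate}
\item[($\Lambda1$)] No point of $\Lambda$ over $N_0$ has height $-1$, and no point over $X_0$ has height $1$.
\item[($\Lambda2$)] Over each point of $T_0$, exactly one point of $\Lambda$ has height in $[-1,1]$. It lies on the upper sheet over $E$ and has height $0$.
\item[($\Lambda3$)] Over $q_\infty$ there are exactly two points of $\Lambda$. The one on the lower sheet has height less than $-1$, and the other has height greater than $1$.
\end{enumerate}
At the points named in ($\Lambda2$) and ($\Lambda3$), the projection $\Lambda\to B$ is a local diffeomorphism.

\subsection{Generating function for the double}

\begin{prop}\label{prop-F}
For small $\eps$, there are a closed manifold $P$, a continuous map $\pi\colon P\to M$, a number $Z>1$, and a function $F$ on $(B\times P)\times\R^k$, quadratic at infinity, with the following properties as a family of functions parametrized by $B$.
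\begin{enumerate}
\item[\textup{(a)}] On $\{|F|\le Z\}$ the fiber derivative vanishes transversally, and $i_F$ maps $\Sigma_F\cap\{|F|\le Z\}$ diffeomorphically onto $\Lambda\subset\{|z|<Z\}$.
\item[\textup{(b)}] The map $\pi$ sends the $P$-coordinate of $i_F^{-1}(j_{s_1}(x,w))$ to $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $DM$ be the double of $M$, and put
\[
P'=DM\times(\R^N\cup\{\infty\}),\qquad P=P'\times\R/8\Z .
\]
We write points of $P$ as $(e,w)$. Let $\pi$ be the projection to $DM$ followed by the folding map $DM\to M$.

\smallskip
\emph{Step 1: a function for $j_0$.}
The set $\Sigma_0=\Sigma\cap\{b(x)\ge0\}$ is compact and lies over the interior of $M$. Choose a thin open neighborhood $U\subset B\times P'$ of $\Sigma_0$ in which $\partial_eS$ vanishes only on $\Sigma$. After shrinking $U$, extend $S|_U$ smoothly to $B\times P'$.

Define $\beta_0$ on $U$ to be $b(r(q))$ if $x\in E$, and $1$ otherwise. It is smooth because $b=1$ for $r\le2$. Put $\beta=\chi\beta_0+\chi-1$, where $\chi\colon B\times P'\to[0,1]$ is supported in $U$ and equals $1$ near $\Sigma_0$. Then $\{\beta\ge0\}$ is a compact subset of $U$ that meets $\Sigma$ exactly in $\Sigma_0$, and $\partial_e\beta=0$ near $\Sigma_0$.

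Let $f_2\colon\R/8\Z\to\R$ be supported in $(-2,2)$, with $f_2(w)=w$ on $[-1,1]$. Fix $\eps$ so small that Lemma \ref{lem-emb} holds and
\begin{equation}\label{eq-small}
\eps|\beta f_2'|<1\ \text{ everywhere},\qquad \eps|\partial_e\beta|<|\partial_eS|\ \text{ on }\{\beta\ge0\}\setminus\Sigma_0 .
\end{equation}
By Lemma \ref{lem-emb} and the isotopy extension theorem \cite[Theorem 2.6.2]{Ge}, there is a compactly supported contact isotopy $(\psi_s)_{0\le s\le s_1}$ of $J^1B$ with $\psi_s\circ j_0=j_s$. Choose $Z>1$ such that $\{|z|<Z\}$ contains its support and all the $j_s(\widetilde M)$.

Finally, choose $f_1\colon\R/8\Z\to\R$ equal to $w^3/3$ on $[-2,2]$ and having just two further critical points, at both of which $|f_1|>Z+\max|S|$. Set
\[
F_0(q,e,w)=S(q,e)+f_1(w)-\eps\beta(q,e)f_2(w).
\]

We find the points of $\Sigma_{F_0}$ with $|F_0|\le Z$. There are none with $w\notin(-2,2)$, by the choice of $f_1$. There are none with $1\le|w|\le2$, by the first inequality in \eqref{eq-small}. For $|w|<1$ the equations are
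\[
w^2=\eps\beta,\qquad \partial_eS=\eps w\,\partial_e\beta .
\]
The first gives $\beta\ge0$. The second and \eqref{eq-small} then give $(q,e)\in\Sigma_0$. So the solutions are the points $(q(x),x,0,w)$ with $(x,w)\in\widetilde M$.

Near these points the equations read $\partial_eS=0$ and $w^2=\eps\beta_0$. They are transverse by Lemma \ref{lem-local} and because $b$ has a simple zero. Comparison with \eqref{eq-js} shows that $i_{F_0}(q(x),x,0,w)=j_0(x,w)$.

\smallskip
\emph{Step 2: raising the upper sheet.}
Write $\psi_s^*(dz-p\,dq)=\kappa_s\,(dz-p\,dq)$, where $\kappa_s>0$. On $J^1(B\times P)=J^1B\times T^*P$, the formula
\[
\tilde\psi_s(u,y)=(\psi_s(u),\ \kappa_s(u)\,y),\qquad u\in J^1B,\ y\in T^*P,
\]
defines a contact isotopy. Hence the image of the $1$-jet graph of $F_0$ under $\tilde\psi_{s_1}$ is Legendrian isotopic to the zero section. By Theorem \ref{thm-chek}, this image is generated by a function $F$ on $(B\times P)\times\R^k$ that is quadratic at infinity.

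View $F$ as a family over $B$. Then $\Sigma_F$ corresponds to the intersection of this image with $\{y=0\}$, and $i_F$ corresponds to the projection to $J^1B$. The fiber derivative of $F$ vanishes transversally exactly where that intersection is transverse. The same description holds for $F_0$ and its $1$-jet graph. The diffeomorphism $\tilde\psi_{s_1}$ preserves $\{y=0\}$, the set $\{|z|\le Z\}$, and the $P$-coordinate. So (a) and (b) follow from Step 1 and $\psi_{s_1}\circ j_0=j_{s_1}$.
\end{proof}

\section{Knot groups and augmentation varieties}\label{sec-knot}

\subsection{The homomorphism of knot groups}

Let $R=\F[G]$. Knot groups are locally indicable \cite{HS}, so Higman's theorem on group rings \cite{Hi} gives the following.

\begin{thm}[Higman, Howie--Short]\label{thm-units}
The ring $R$ has no zero divisors, and its group of units is $G$.
\end{thm}

\begin{lem}\label{lem-factor}
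If $u,v\in R$ satisfy $vu=1-m^{\pm1}$, then $u\in G$ or $v\in G$.
\end{lem}

\begin{proof}
Grade $R$ by the abelianization $G\to\Z$. Define the \emph{width} of a nonzero element to be its top degree minus its bottom degree. Widths add under multiplication because $R$ has no zero divisors. Since $1-m^{\pm1}$ has width one, one of $u,v$ is homogeneous. The degree-zero part of the equation gives this factor a one-sided inverse. In a ring without zero divisors such an inverse is two-sided, so the factor lies in $G$.
\end{proof}

\begin{thm}\label{thm-group}
Assume $(*)$. There are a homomorphism $\rho\colon G_0\to G$ and a sign $\delta=\pm1$ such that $\rho(m_0)=m^\delta$ and $\rho(l_0)=l^\delta$.
\end{thm}

\begin{proof}
The retraction $\varrho$ and \eqref{eq-vk} give a homomorphism $\pi_1(M)\to\pi_1(X)\to G$, and hence a covering of $M$ with deck group $G$ acting on the left. Pull it back to $P\times\R^k$ by $\pi$. If $t<t'$ are regular values of $F_q$, let
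\[
H_*(q;t,t')
\]
be the $\F$-homology of the preimage of the pair $(\{F_q\le t'\},\{F_q\le t\})$ in this covering. It is a graded left $R$-module.

We use two standard facts from Morse theory. They apply because $P$ is closed and $F$ is quadratic at infinity.
\begin{itemize}
\item Over any set of parameters $q$ for which $t$ and $t'$ are regular values, the pairs form a locally trivial family. So the modules $H_*(q;t,t')$ form a local system there, compatibly with the exact sequences of triples.
\item Suppose that $F_q$ has exactly one critical point with value in $[t,t']$, and that it is nondegenerate of index $i$. Then $H_*(q;t,t')$ is concentrated in degree $i$, and the lifts of the critical point form an $\F$-basis of it. In particular it is free of rank one over $R$.
\end{itemize}

\emph{Step 1: three local systems.}
By Proposition \ref{prop-F}(a) and ($\Lambda1$), we have local systems
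\[
\cU=H_*(\,\cdot\,;-Z,-1)\ \text{ on }N_0,\qquad
\cV=H_*(\,\cdot\,;-Z,1)\ \text{ on }X_0,\qquad
\cW=H_*(\,\cdot\,;-1,1)\ \text{ on }T_0 .
\]
We take base points on $T_0$, and identify $\pi_1(T_0)$ with $\pi_1(E)$.

By ($\Lambda3$), the stalk of $\cV$ at $q_\infty$ is free of rank one. It lies in degree $i$, the index of the lower sheet over $q_\infty$. As $X_0$ is connected, the same holds for every stalk. Identify the stalk at the base point with $R$. The monodromy is then right multiplication by a homomorphism
\[
\rho\colon\pi_1(X_0)\to R^\times=G .
\]

By ($\Lambda2$), the system $\cW$ is free of rank one in degree $j$, the index of the upper sheet over $T_0$. As $q$ runs around a loop $\gamma$ in $T_0$, the image of the critical point under $\pi$ runs around the corresponding loop in $E$, by Proposition \ref{prop-F}(b). So, in a suitable basis, $\gamma$ acts on $\cW$ by right multiplication by $\iota(\gamma)$, regarded as an element of $G$.

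\smallskip
\emph{Step 2: crossing $T_0$.}
The levels $-Z<-1<1$ give an exact sequence of local systems on $T_0$,
\[
\cV_j\longrightarrow\cW_j\longrightarrow\cU_{j-1}.
\]
The meridian $m_0$ is contractible in $N_0$. It therefore acts trivially on $\cU$, and so on the cokernel of the first map. Hence the image of the first map contains the nonzero element $1-\iota(m_0)=1-m^\delta$, where $\delta$ is the sign in Proposition \ref{prop-M}(d). In particular $\cV_j\neq0$, that is,
\begin{equation}\label{eq-index}
i=j .
\end{equation}

The first map is now right multiplication by some $u\in R$. It commutes with monodromy, and its image contains $1-m^\delta$. Thus, for some $v\in R$,
\[
vu=1-m^\delta,\qquad \rho(\gamma)\,u=u\,\iota(\gamma)\quad\text{for all }\gamma\in\pi_1(T_0).
\]
By Lemma \ref{lem-factor}, one of $u,v$ lies in $G$. If $u\in G$, then $u^{-1}\rho(\gamma)u=\iota(\gamma)$. If $v\in G$, then, since $\iota(\gamma)$ commutes with $m$,
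\[
v\rho(\gamma)v^{-1}(1-m^\delta)=v\rho(\gamma)u=vu\,\iota(\gamma)=\iota(\gamma)(1-m^\delta).
\]
Cancelling $1-m^\delta$ gives $v\rho(\gamma)v^{-1}=\iota(\gamma)$. In both cases we may conjugate $\rho$ so that $\rho=\iota$ on $\pi_1(T_0)$. We then restrict $\rho$ to the free factor $G_0$ in \eqref{eq-vk}.

\smallskip
\emph{Step 3: framing and orientation.}
Since $\iota$ is an isomorphism and $\iota(m_0)=m^\delta$, we have $\iota(l_0)=l^{\delta'}m^{d}$ with $\delta'=\pm1$ and $d\in\Z$. The longitudes $l_0$ and $l$ lie in the commutator subgroups of $G_0$ and $G$. Abelianizing the equation $\rho(l_0)=l^{\delta'}m^d$ therefore gives $d=0$. It remains to show that $\delta'=\delta$.

By \eqref{eq-degree} and \eqref{eq-index}, the projection $\widetilde M\to B$ has the same local degree on the lower sheet over $q_\infty$ as on the upper sheet over $E$. An orientation of the double $\widetilde M$ induces opposite orientations of $M$ on its two sheets. Hence $M\to B$ has opposite local degrees on $X$ and on $E$. With $M$ oriented as in Proposition \ref{prop-M}(d), the projection $E\to A$ thus reverses orientation.

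The torus $\partial M$ lies over the outer boundary $\{r=4\}$ of $A$. So its orientation is opposite to that of the boundary of the solid torus $\{r\le4\}$. In other words, $\partial M$ is oriented as the boundary of the exterior of $K_0$. By Proposition \ref{prop-M}(d), the map $\iota$ therefore preserves the boundary orientations of the two knot exteriors. Its determinant $\delta\delta'$ in the bases $(m_0,l_0)$ and $(m,l)$ is thus $1$.
\end{proof}

\subsection{Proof of main theorem}

Ng identified the degree-zero homology of the knot DGA with the cord algebra, which has a presentation in terms of the knot group. For augmentations this reads as follows.

\begin{thm}[{Ng \cite{N1}, \cite[Section 4]{N2}; see also \cite[Theorem 2.4]{Co}}]\label{thm-ng}
A point $(x,y)\in(\C^*)^2$ lies in $V_K$ if and only if there is a function $\alpha\colon G\to\C$ such that, for all $g,h\in G$,
\begin{gather*}
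\alpha(1)=1-y,\qquad \alpha(mg)=\alpha(gm)=y\,\alpha(g),\qquad \alpha(lg)=\alpha(gl)=x\,\alpha(g),\\
\alpha(gh)-\alpha(gmh)=\alpha(g)\alpha(h).
\end{gather*}
\end{thm}

\begin{thm}\label{thm-aug}
Assume $(*)$. Then $V_K\subset V_{K_0}$. Thus Theorem \ref{intro-aug} holds with $a=1$ and $b=0$.
\end{thm}

\begin{proof}
Let $(x,y)\in V_K$, and let $\alpha$ be as in Theorem \ref{thm-ng}. Take $\rho$ and $\delta$ from Theorem \ref{thm-group}. The map $g\mapsto\rho(g)^\delta$ sends $m_0$ to $m$ and $l_0$ to $l$. It either preserves or reverses all products. The relations in Theorem \ref{thm-ng} are unchanged when products are reversed, because $\C$ is commutative. So $g\mapsto\alpha(\rho(g)^\delta)$ satisfies the relations for $(G_0,m_0,l_0)$ with the same $x$ and $y$. Hence $(x,y)\in V_{K_0}$.
\end{proof}

\subsection{Constraints on knot types}

The constraints on trefoil sums and torus knots in \cite{O1} are deduced there from Theorem \ref{intro-aug} and known augmentation varieties, and those deductions apply unchanged. The surjectivity statement of \cite{AO} and the result of \cite{O1} on the unknot follow directly from Theorem \ref{thm-group}.

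\begin{cor}
The homomorphism $\rho$ is surjective. In particular, if $K_0$ is the unknot, then so is $K$.
\end{cor}

\begin{proof}
Knot exteriors in $S^3$ are aspherical. So $\rho$ is induced by a map of exteriors that restricts to a homeomorphism of the boundary tori. This map has degree $\pm1$, and is therefore surjective on fundamental groups. If $G_0\cong\Z$, then $G$ is cyclic, and $K$ is the unknot.
\end{proof}

\begin{rem}
In $(*)$ it is enough to assume that the clean intersection $K$ is connected. The argument of Lemma \ref{lem-gen}, applied to $f$ itself, shows that $H_*(K;\F)$ is a degree shift of $H_*(S^1;\F)$. Hence the closed manifold $K$ is a circle.
\end{rem}

\end{document}
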